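# Graphical mean curvature flow in almost Fuchsian manifolds: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang stated that, in an almost Fuchsian manifold, the mean curvature flow of any graph over a surface of small principal curvatures stays a smooth graph forever and converges to the minimal surface. We show that this statement is false in every almost Fuchsian manifold, even for strictly convex graphs of arbitrarily small slope. We then give short proofs of corrected versions. In particular, all the conclusions hold for every graph over the minimal surface if the flow is slowed down where the graph is nearly vertical. The slowed flow is ordinary mean curvature flow after a finite time.

## 1. Introduction

Let $M$ be an almost Fuchsian manifold: a quasi-Fuchsian 3-manifold containing a closed incompressible minimal surface $\Sigma$ with principal curvatures $\pm\lambda$, where $\lambda_0=\max|\lambda|<1$. We allow $M$ to be Fuchsian.

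A *reference surface* is a closed, connected, embedded, incompressible surface $S\subset M$ with principal curvatures in $(-1,1)$. Its normal exponential map identifies $M$ with $S\times\mathbb R$ [U]. Let $s$ and $r$ be the signed distances to $S$ and $\Sigma$, increasing towards the same end of $M$. Write $D$ for the ambient connection and gradient, and put $n=Ds$.

A *graph over $S$* is a surface $\{s=u(x)\}$ with $u\in C^\infty(S)$. Its upward unit normal $\nu$ satisfies $\Theta:=\langle n,\nu\rangle>0$.

The main theorem of Huang and Wang is the following.

> **Claim** [HW, Theorem 1.1]. Let $S_0$ be a graph over a reference surface $S$, with $\Theta\ge c_0>0$. Then the mean curvature flow $\partial_tF=-H\nu$ starting from $S_0$
>
> (i) exists for all time;
>
> (ii) stays smooth and remains a graph over $S$;
>
> (iii) converges exponentially to $\Sigma$.

**The Claim is false, so it cannot be proved at full strength.** We disprove it and then prove corrected statements.

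### Results

**Theorem 1 (counterexample).** For every $M$, every reference surface $S$ and every $\eta>0$, there is a graph $S_0$ over $S$, with $\Theta>1-\eta$ and principal curvatures in $(1-\eta,1+\eta)$, whose mean curvature flow becomes singular in finite time.

Thus the Claim fails for every $c_0<1$. One must change either the flow or the class of initial surfaces.

To change the flow, choose any $\delta\in(0,1)$ and a smooth function $\varphi:(0,1]\to(0,1]$ with $\varphi=1$ on $[\delta,1]$ and $\varphi(\theta)=\theta^3$ near $0$. The *damped flow* is
$$\partial_tF=-\varphi(\Theta)H\nu. \tag{1}$$
It is mean curvature flow wherever $\Theta\ge\delta$.

Call $S$ *aligned* if $\langle n,Dr\rangle>0$ on $M$. The surface $\Sigma$ and all its parallel surfaces are aligned, since $n=Dr$ for them. Note that for any flow, (ii) and $C^1$ convergence to $\Sigma$ force $\langle n,Dr\rangle\ge0$ along $\Sigma$.

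**Theorem 2 (arbitrary graphs).** For every reference surface $S$ and every graph $S_0$ over $S$, the damped flow satisfies (i) and (ii). If $S$ is aligned, it also satisfies (iii), in every $C^j$ norm. If moreover $\delta<\min_\Sigma\langle n,Dr\rangle$, which is automatic for $S=\Sigma$, then after a finite time it is ordinary mean curvature flow everywhere.

**Theorem 3 (ordinary mean curvature flow).** Let $S_0$ be a graph over a reference surface $S$.

(a) If $S$ is aligned, there is $\varepsilon_0=\varepsilon_0(M,S)>0$ such that (i)–(iii) hold whenever
$$\max_{S_0}|r|\le\varepsilon_0\min_{S_0}\Theta .$$

(b) For arbitrary $S$ and $S_0$, if the flow is smooth for all time, then it is eventually a graph over $\Sigma$ and (iii) holds.

In both cases the convergence is exponential in every $C^j$ norm.

### Previous work and what is new

For Fuchsian $M$ and $S=\Sigma$, Huang, Lin and Zhang [HLZ1] proved long-time graphical existence and convergence when $\min\Theta\ge\tanh(\max|r|)$. In that case their condition is better than ours in Theorem 3(a). In [HLZ2] they treated certain nearly parallel initial surfaces when the second fundamental form of $\Sigma$ is $C^1$-small.

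For general $M$, the stability theorem of Tsai and Wang [TW] gives convergence for surfaces $C^1$-close to $\Sigma$. Lotay and Schulze [LS] extended it to weak flows that start near $\Sigma$, in its homology class, with area less than $2|\Sigma|$.

The recent preprint of Lam and Lin [LL, Theorem 1.1] asserts long-time graphical existence and convergence for all graphs over $\Sigma$ in a Fuchsian manifold. Theorem 1 also contradicts that assertion, in the case of zero forcing term. Section 6 locates the errors in [HW] and [LL].

Unterberger observed that geodesic graphs can cease to be graphs under the flow (see [BM]). Singular examples are known in another warped product [Z, Appendix A] and for dumbbells in $\mathbb H^3$ [Wa]. I know of no earlier singular graphical example in a Fuchsian or almost Fuchsian manifold.

Theorem 1 provides such examples in all these manifolds. Theorem 2 removes every restriction on the initial graph. Theorem 3 allows arbitrarily steep graphs in (a), and needs no initial area or distance bound in (b).

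Several ideas are borrowed:

- Theorem 1 adapts the classical dumbbell argument [G], with a hyperbolic version of Ecker's hyperboloid barrier [E].
- Combining the angle with the squared distance to $\Sigma$ follows [TW].
- Damping by a power of $\Theta$ was suggested by the equation actually analysed in [LL].
- Theorem 3(b) follows the multiplicity-one argument of [LS], with Gauss–Bonnet replacing their area hypothesis.

Theorems 2 and 3(a) rest on scalar maximum principles for $r$ and $\Theta$. Unlike [HW], their proofs use no Simons identity, no evolution equations for curvature and no integral estimates.

### Quoted results

We use the maximum principle, the avoidance principle for smooth compact flows, and the following standard fact [LSU, Chapters IV and VI; Li, Chapter XII].

**(R)** On a closed manifold, a quasilinear parabolic equation $u_t=a^{ij}(x,u,du)u_{ij}+b(x,u,du)$ with smooth coefficients and smooth initial data has a unique smooth solution on a maximal interval $[0,T)$. If $u$ and $du$ are bounded on $[0,T)$, then $T=\infty$ and every derivative of $u$ is bounded uniformly in time.

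Theorem 3(b) alone uses two further results, stated in Section 5.

## 2. Preliminaries

If $J$ is the shape operator of $S$, the metric of $M=S\times\mathbb R$ is
$$g=ds^2+g_s,\qquad g_s(v,v)=|(\cosh s+J\sinh s)v|^2. \tag{2}$$
The level sets of $s$ have principal curvatures $(\tanh s+\lambda_i)/(1+\lambda_i\tanh s)$, where $\lambda_i$ are the eigenvalues of $J$. Hence $D^2s$ annihilates $n$ and has all eigenvalues in $(-1,1)$. The same holds for $D^2r$ and $Dr$.

The level sets of $r$ have mean curvature
$$H_r=\frac{2(1-\lambda^2)}{1-\lambda^2\tanh^2r}\,\tanh r. \tag{3}$$
The fraction is at least $\beta:=2(1-\lambda_0^2)>0$.

We write $\nabla$, $\Delta$ and $A=(h_{ij})$ for the gradient, Laplacian and second fundamental form of the evolving surface $S_t$. Ordinary mean curvature flow is the case $\varphi\equiv1$ of (1). Put
$$\mathcal L=\varphi(\Theta)^{-1}\partial_t-\Delta,$$
where $\partial_t$ is taken along the normal motion (1). A function $\psi$ on $M$ satisfies $\partial_t\psi=-\varphi H\,d\psi(\nu)$ and $\Delta\psi=\operatorname{tr}_{TS_t}D^2\psi-H\,d\psi(\nu)$. Therefore
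$$\mathcal L\psi=-\operatorname{tr}_{TS_t}D^2\psi. \tag{4}$$

## 3. The counterexample

The metric (2) expands exponentially in $s$. A tall bump over a small disc is therefore shaped like a dumbbell: it encloses a very large ball, attached to the rest of the surface by a neck. We show that the neck must break before the ball disappears. In this section $\varphi\equiv1$.

### A barrier for the neck

Use the hyperboloid model
$$\mathbb H^3=\{(X,Y,Z)\in\mathbb R\times\mathbb R^2\times\mathbb R:\ -X^2+|Y|^2+Z^2=-1,\ X>0\},$$
and put
$$q=|Y|^2-\tfrac12Z^2,\qquad W=\{q\ge0\},\qquad C^\pm=\{\pm Z>\sqrt2\,|Y|\}.$$
Then $\mathbb H^3=C^-\sqcup W\sqcup C^+$. The inequalities defining $C^\pm$ also define open convex cones in Minkowski space.

**Lemma 4.** If $p\in W$ and $\Pi\subset\ker dq_p$ is a 2-plane, then $\operatorname{tr}_\Pi D^2q\ge1$.

*Proof.* Every linear function $\ell$ satisfies $D^2\ell=\ell g$ on $\mathbb H^3$. Hence
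$$D^2q=2qg+2Q,\qquad Q(v)=|dY(v)|^2-\tfrac12dZ(v)^2 .$$
Choose an orthonormal basis $e_1,e_2$ of $\Pi$ with $dZ(e_1)=0$. Then $Q(e_1)=1+dX(e_1)^2\ge1$.

Put $y=dY(e_2)$ and $\zeta=dZ(e_2)$. We have $\zeta^2\le|DZ|^2=1+Z^2$, and $dq(e_2)=0$ gives $Y\cdot y=Z\zeta/2$. Also $0\le q\le|Y|^2$ and $Z^2\le2|Y|^2$. By Cauchy–Schwarz,
$$|Y|^2Q(e_2)\ge\tfrac14Z^2\zeta^2-\tfrac12|Y|^2\zeta^2=-\tfrac12q\zeta^2\ge-\tfrac12q(1+Z^2)\ge-(\tfrac12+q)|Y|^2 .$$
So $Q(e_2)\ge-\frac12-q$ when $Y\ne0$. If $Y=0$, then $Z=0$ and $\zeta^2\le1$, and the same bound holds. Thus
$$\operatorname{tr}_\Pi D^2q\ge4q+2(1-\tfrac12-q)=1+2q\ge1.\qquad\square$$

### Proof of Theorem 1

**Step 1: placing the barrier in $M$.** Lift to $\mathbb H^3=\widetilde S\times\mathbb R$. Let $P(x)$ and $N(x)$ be the position and unit normal vectors of $\widetilde S$, and let $\xi_\pm=P\pm N$. These vectors are null, and the point with normal coordinates $(x,s)$ is
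$$\tfrac12e^s\xi_+(x)+\tfrac12e^{-s}\xi_-(x). \tag{5}$$

Fix $x_0\in\widetilde S$ and put $\gamma(s)=(x_0,s)$. For $v\ne0$, the vector $d\xi_+(v)=(1+J)v$ is nonzero and spacelike, so it is not a multiple of $\xi_+$. Hence the projectivisation of $\xi_+$ is an immersion. We can therefore choose a small closed disc $E$ about $x_0$ such that $E$ projects injectively to $S$, and no vector $\xi_\pm(x)$ with $x\in\partial E$ is proportional to $\xi_+(x_0)$.

For $L>0$, choose coordinates with $\gamma(L+\tau)=(\cosh\tau,0,\sinh\tau)$. Compared with the coordinates for $L=0$, this multiplies $X-Z$ by $e^L$, multiplies $X+Z$ by $e^{-L}$, and leaves $Y$ fixed.

A future null vector not proportional to $\xi_+(x_0)$ has $X-Z>0$. By compactness, for large $L$ all the vectors $\xi_\pm(x)$ with $x\in\partial E$ satisfy $-Z>\sqrt2|Y|$. Fix such an $L$. By (5), $\partial E\times\mathbb R\subset C^-$.

The closed set $W\cup C^+$ is a union of geodesic rays from $\gamma(L)$, so it is connected. It misses $\partial E\times\mathbb R$, and hence
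$$W\cup C^+\subset\operatorname{int}E\times\mathbb R .$$
Since $E\times\mathbb R$ embeds in $M$, we now regard these sets as subsets of $M$. Both $W$ and $W\cup C^+$ are closed in $M$, so **$C^+$ is open and closed in $M\setminus W$**.

Finally, $\gamma(L+1)$ and $\xi_+(x_0)$ both satisfy $Z>\sqrt2|Y|$. So do $(x,L+1)$ and $\xi_+(x)$, for $x$ in an open neighbourhood $U\subset E$ of $x_0$. By (5), each point $(x,s)$ with $s\ge L+1$ is a nonnegative combination of these two vectors. Hence
$$U\times[L+1,\infty)\subset C^+. \tag{6}$$

**Step 2: the initial surface.** Choose a smooth $f:S\to[0,\frac12]$ that vanishes on a neighbourhood $V$ of $x_0$ and is positive on $S\setminus U$. For $0<\epsilon\le\frac12$, let
$$S_0=\{s=-\log(f+\epsilon)\}.$$

Put $z=e^{-s}$. By (2), $g=z^{-2}\hat g$, where
$$\hat g=dz^2+\tfrac14\big|\big((1+z^2)+(1-z^2)J\big)\,\cdot\,\big|^2 .$$
This is a smooth Riemannian metric on $S\times[0,1]$, and $S_0=\{z=f+\epsilon\}$. By the formula for a conformal change, the angle function and principal curvatures of $S_0$ are
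$$\Theta=(1+|df|^2_{\hat g})^{-1/2},\qquad \kappa_i=\Theta+z\hat\kappa_i,$$
where $\hat\kappa_i$ are its principal curvatures for $\hat g$. As $\|f\|_{C^2}+\epsilon\to0$, the $\hat\kappa_i$ stay bounded, so $\Theta\to1$ and $\kappa_i\to1$ uniformly. After multiplying $f$ by a small positive constant, the bounds in Theorem 1 hold for all small $\epsilon$. Fix this $f$.

Let $(x,s)\in S_0\cap W$. If $x\in U$, then $s<L+1$ by (6). Otherwise $s\le-\log\min_{S\setminus U}f$. Also $s\ge0$. Thus $S_0\cap W$ lies in a compact subset of $E\times\mathbb R$ that does not depend on $\epsilon$. So there is $m\ge0$, *independent of $\epsilon$*, with $q\le m$ on $S_0\cap W$.

Put $t_*=2m+1$, and choose $\rho$ with $\cosh\rho>e^{2t_*}$. Since $g_s$ grows exponentially, for some large $h\ge L+1$ the closed ball of radius $\rho$ about $\gamma(h)$ lies in $V\times[h-\rho,h+\rho]$.

Now fix a small $\epsilon<e^{-h-\rho}$. The ball is then disjoint from $S_0$. The ray $\gamma([h,\infty))\subset C^+$ meets $S_0$ exactly once, transversally.

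Suppose, for a contradiction, that the flow is smooth on $[0,t_*]$.

**Step 3: $S_{t_*}$ misses $W$.** Otherwise, maximise $q+t/2$ over the compact set
$$\{(p,t):0\le t\le t_*,\ p\in S_t\cap W\}.$$
The maximum is at least $t_*/2>m$, so it occurs at a positive time. Since $q<0$ just outside $W$, it is also a maximum among all nearby points of the flow at the same or earlier times. At that point, $\nabla q=0$ and $(\partial_t-\Delta)(q+t/2)\ge0$. But (4) and Lemma 4 give $(\partial_t-\Delta)(q+t/2)\le-\frac12$.

**Step 4: $S_{t_*}$ is disconnected.** The sphere of radius $\rho$ about $\gamma(h)$ evolves by $\cosh\rho(t)=e^{-2t}\cosh\rho$, so it survives beyond $t_*$. By avoidance, $S_t$ never passes through $\gamma(h)$ for $t\le t_*$. Its mod 2 intersection number with the proper ray $\gamma([h,\infty))$ therefore stays equal to $1$. Hence $S_{t_*}$ meets $C^+$.

For $x\in\partial E$, the mod 2 intersection number of $S_t$ with the proper line $\{x\}\times\mathbb R$ also stays equal to $1$. Hence $S_{t_*}$ has a point outside $C^+$.

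By Step 3, $S_{t_*}$ lies in $M\setminus W$, in which $C^+$ is open and closed. So $S_{t_*}$ is disconnected. This is impossible, because it is a continuous image of $S_0$. $\square$

## 4. Proofs of Theorems 2 and 3(a)

We treat the damped and the ordinary flow together. In both cases
$$|\theta\varphi'(\theta)|\le C_1\varphi(\theta)$$
for some constant $C_1$, and $C_1=0$ for the ordinary flow. For graphs $s=u(x,t)$, the flow (1) is equivalent, up to reparametrisation, to
$$u_t=-\varphi(\Theta)H/\Theta,\qquad\Theta=(1+|du|_{g_u}^2)^{-1/2}, \tag{7}$$
with the time derivative taken at fixed $x$. This equation has the form required in (R).

**Lemma 5 (height).** The function $a(t)=\max_{S_t}|r|$ is nonincreasing. It decays exponentially if $S$ is aligned. It also decays exponentially along any smooth ordinary mean curvature flow of closed surfaces, graphical or not.

*Proof.* At a positive maximum of $r$, the surface is tangent to a level set of $r$, and $\Delta r\le0$. By (3) and (4),
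$$\partial_t\sinh r\le-\varphi(\Theta)\,\beta\sinh r$$
there. Negative minima are symmetric. So $a$ is nonincreasing, and the flow stays in a compact set.

At these extrema $\Theta=|\langle n,Dr\rangle|$. If $S$ is aligned, this is bounded below on the compact set, so $\varphi(\Theta)\ge\varphi_0>0$ there. For the ordinary flow take $\varphi_0=1$. In either case $\sinh a(t)\le e^{-\varphi_0\beta t}\sinh a(0)$. $\square$

**Lemma 6 (two inequalities).** For each compact subset of $M$ there is $k\ge4$, depending only on that set and on $S$, such that a graphical solution of (1) satisfies there
$$\mathcal L\Theta\ge-\frac k\Theta-C_1^2\frac{|\nabla\Theta|^2}{\Theta^3}. \tag{8}$$
Moreover,
$$\mathcal L(r^2)\le-|\nabla r|^2\qquad\text{where }|r|\le\tfrac12. \tag{9}$$

*Proof.* Write $B=D^2s$. Use an orthonormal tangent frame and sum over repeated indices. We have $\nabla_i\Theta=B(e_i,\nu)+h_{ij}\langle n,e_j\rangle$. Differentiating again and using the Codazzi equation gives
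$$\Delta\Theta=(D_{e_i}B)(e_i,\nu)-HB(\nu,\nu)+2h_{ij}B(e_i,e_j)+\langle\nabla H,n\rangle-|A|^2\Theta .$$
Since $\partial_t\nu=\nabla(\varphi H)$, we also have $\partial_t\Theta=\langle\nabla(\varphi H),n\rangle-\varphi HB(\nu,\nu)$. Therefore
$$\mathcal L\Theta=|A|^2\Theta-2h_{ij}B(e_i,e_j)+\frac{\varphi'}{\varphi}H\langle\nabla\Theta,n\rangle-(D_{e_i}B)(e_i,\nu).$$
The second and third terms are bounded in absolute value by
$$2\sqrt2|A|\le\tfrac12|A|^2\Theta+\frac4\Theta
\qquad\text{and}\qquad
\sqrt2\,C_1|A|\frac{|\nabla\Theta|}{\Theta}\le\tfrac12|A|^2\Theta+C_1^2\frac{|\nabla\Theta|^2}{\Theta^3}.$$
The last term is bounded on compact sets. Since $\Theta\le1$, this proves (8).

By (4),
$$\mathcal L(r^2)=-2|\nabla r|^2-2rH_r+2r\,D^2r(\nu,\nu).$$
Here $rH_r\ge0$ by (3), and $|D^2r(\nu,\nu)|\le1-\langle\nu,Dr\rangle^2=|\nabla r|^2$. This proves (9). $\square$

For aligned $S$, let $\sigma\in(0,1]$ be the minimum of $\langle n,Dr\rangle$ on $\{|r|\le\frac12\}$. Let $k$ be the constant of Lemma 6 for this set, and put $K=20\sqrt k/\sigma$.

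**Lemma 7 (trapping).** Let $S$ be aligned and $0<c\le\sigma$. Suppose that at some time $t_0$,
$$\Theta\ge c,\qquad Ka(t_0)\le c,\qquad 4C_1Ka(t_0)\le c^2. \tag{10}$$
Then the flow exists for all later times, satisfies $\Theta>c/2$, and converges exponentially to $\Sigma$ in every $C^j$ norm.

*Proof.* Put $a=a(t_0)$. By Lemma 5, $|r|\le a<\frac12$ for $t\ge t_0$. Let
$$G=\Theta-\mu r^2,\qquad \mu=\frac{K^2}{4c}.$$
Then $\mu r^2\le c/4$, so $G\ge3c/4$ at time $t_0$.

Suppose that $G$ reaches $c/2$, and consider a first time and point where it does. There $\mathcal LG\le0$, $\nabla G=0$ and $c/2\le\Theta\le3c/4$. Since
$$\sigma\le\langle n,Dr\rangle\le|\nabla r|+\Theta,$$
we get $|\nabla r|\ge\sigma/4$. Also $|\nabla\Theta|\le2\mu a|\nabla r|$, so by (10),
$$C_1^2\frac{|\nabla\Theta|^2}{\Theta^3}\le\frac{8C_1^2K^2a^2}{c^4}\,\mu|\nabla r|^2\le\frac\mu2|\nabla r|^2 .$$
Lemma 6 now gives
$$0\ge\mathcal LG\ge-\frac{2k}c+\frac\mu2|\nabla r|^2\ge-\frac{2k}c+\frac{25k}{8c}>0,$$
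a contradiction. Hence $\Theta\ge G>c/2$.

Thus $u$ and $du$ are bounded. By (R), the solution exists forever with all derivatives bounded.

Since $S$ is aligned, $\Sigma$ is the graph of a stationary solution $u_*$ of (7), and $|u-u_*|\le a(t)/\sigma$. This decays exponentially by Lemma 5. The difference $u-u_*$ solves a homogeneous linear uniformly parabolic equation whose coefficients have all derivatives bounded. Schauder estimates on the intervals $[t-1,t]$ give exponential decay in every $C^j$ norm. $\square$

**Proof of Theorem 2.** By Lemma 5, the flow stays in a fixed compact set. Let $k'$ be the constant of Lemma 6 for that set, and choose $C_2$ with $\varphi(\theta)\le C_2\theta^3$. At a spatial minimum of $\Theta$, inequality (8) gives
$$\partial_t\Theta\ge-k'\varphi(\Theta)/\Theta\ge-k'C_2\Theta^2 .$$
With $c_0=\min_{S_0}\Theta$, it follows that
$$\Theta\ge\frac1{c_0^{-1}+k'C_2t}. \tag{11}$$
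So $u$ and $du$ are bounded on finite time intervals, and (R) gives (i) and (ii).

Now let $S$ be aligned. The height $a(t)$ decays exponentially, while the bound (11) decays only like $1/t$. Hence (10) holds for large $t_0$, with $c=\sigma/(c_0^{-1}+k'C_2t_0)$. Lemma 7 gives (iii).

Finally, $\min_{S_t}\Theta\to\min_\Sigma\langle n,Dr\rangle$. If this limit exceeds $\delta$, then $\varphi(\Theta)\equiv1$ for large $t$. $\square$

**Proof of Theorem 3(a).** Here $C_1=0$. Put $\varepsilon_0=\sigma/K$, and apply Lemma 7 with $t_0=0$ and $c=\sigma\min_{S_0}\Theta$. $\square$

## 5. Proof of Theorem 3(b)

We use two standard results.

**(A)** Suppose closed surfaces have bounded area, satisfy $\int|H|\to0$, and lie in neighbourhoods shrinking to a closed connected embedded surface $\Sigma$. Then a subsequence converges as varifolds to an integer multiple of $\Sigma$. This is Allard's compactness theorem together with the constancy theorem [Si, §§41–42].

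**(W)** Suppose a smooth mean curvature flow of closed embedded surfaces exists for all $t\ge0$ and stays in a compact set. If its area measures converge, as $t\to\infty$, to that of a smooth closed embedded surface with multiplicity one, then $|A|$ is uniformly bounded. This follows from White's local regularity theorem [Wh], since the Gaussian density ratios at a fixed small scale are eventually below $1+\varepsilon$.

By Lemma 5, $\max_{S_t}|r|\to0$. Since $\frac d{dt}|S_t|=-\int H^2$, the area has a limit, and $\int H^2\to0$ along some sequence $t_j\to\infty$.

The Gauss curvature of $S_t$ is $-1+\kappa_1\kappa_2\le-1+H^2/4$, and $\chi(S_t)=\chi(\Sigma)$. Applying Gauss–Bonnet to both surfaces gives
$$|S_t|-\tfrac14\int_{S_t}H^2\le-2\pi\chi(\Sigma)=\int_\Sigma(1+\lambda^2)<2|\Sigma| .$$
So $\lim|S_t|<2|\Sigma|$. By (A), this limit is an integer multiple of $|\Sigma|$. Hence it is at most $|\Sigma|$.

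The normal projection $\operatorname{pr}:S_t\to\Sigma$ is a homotopy equivalence, so it is onto. By (2), it stretches lengths by at most $e^{|r|}=1+o(1)$. The pushforward of the area measure of $S_t$ is therefore at least $1-o(1)$ times the area measure of $\Sigma$. Together with the upper bound on total area, this shows that the area measures converge to that of $\Sigma$.

By (W), $|A|$ is bounded. Hence the intrinsic Hessian of $r|_{S_t}$ is bounded. Since $r\to0$ uniformly, Taylor's formula along geodesics of $S_t$ gives $|\nabla r|\to0$ uniformly.

For large $t$, the map $\operatorname{pr}$ is therefore a covering, and being a homotopy equivalence it is a diffeomorphism. So $S_t$ is a graph over $\Sigma$ whose height tends to $0$ and whose angle function tends to $1$. Theorem 3(a), with $S=\Sigma$, applies from some time on. $\square$

## 6. Where the earlier arguments fail

The proof of [HW, Lemma 4.4] claims $\Theta\ge c_0e^{-Ct}$. It uses estimates such as $|\langle D_\nu n,\nu\rangle|\le C\Theta^2$, quoted from work on spacelike hypersurfaces in Lorentzian manifolds. There the angle function is at least $1$.

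Here the left side equals $|D^2s(\nu,\nu)|$. At $\Theta=0$ this is the absolute value of a normal curvature of a level set of $s$, which is generally nonzero. The claimed lower bound is itself false: with Lemma 5 and (R) it would give long-time existence, contradicting Theorem 1. The volume and Hausdorff dimension estimates of [HW] do not use the flow, and Theorem 1 does not affect them.

In [LL, §2], the equation $\partial_tu=-H\Theta$ (for zero forcing term) is treated as a parabolic equation on the fixed base surface. That identity holds along normal trajectories. At a fixed base point, mean curvature flow is instead $u_t=-H/\Theta$. By (7), the equation analysed there is (1) with $\varphi(\theta)=\theta^2$, which is not mean curvature flow.

This paper does not decide whether the ordinary flow is always smooth in the borderline case $c_0=1$, where $S_0$ is parallel to $S$. Nor does it decide whether every reference surface is aligned.
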